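# Clickbait vs. Quality with Heterogeneous Users: When Positive Correlation Holds and How Much Engagement Is Lost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Immorlica, Jagadeesan and Lucier study creators who compete for engagement-based recommendations through both quality and gaming. They prove that the two are positively correlated when users are identical, and that ranking by engagement can produce less engagement than ranking by quality. We sharpen both results, for any number of user types and any number $P$ of creators. First, we show that the symmetric equilibrium is essentially unique and give a necessary and sufficient condition for positive correlation. When the condition fails, the rank correlation can approach $-1$. Second, we determine exactly how much engagement can be lost. In their linear model, engagement-based optimization always attains a fraction $\rho_P$ of the engagement of quality-based optimization, and $\rho_P$ is optimal. Here $\rho_2=3/e^2$ and $\rho_P=1-\frac5{2P}+O(P^{-2})$. This follows from a tight bound on the whole distribution of engagement, which holds in their general model.

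## 1 Introduction

A platform that ranks by engagement rewards two kinds of effort: quality, which users like, and gaming, which they dislike. Immorlica, Jagadeesan and Lucier [IJL] model the resulting competition among creators. For identical users, they prove that content with more gaming also has more quality [IJL, Thm. 3]. For one heterogeneous population and two creators, they prove that ranking by engagement yields strictly less engagement than ranking by quality [IJL, Thm. 7].

Their equilibrium formulas for heterogeneous users require two creators, free gaming, linear costs, and either two types or well-separated types. This leaves two questions:

> *For which user populations are quality and gaming positively correlated? How much engagement can engagement-based optimization lose?*

We answer both without solving for the equilibrium in closed form. We first prove that the symmetric equilibrium is unique, up to content that no user accepts (Theorem 1). Our other results are as follows.

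- **Correlation.** Suppose gaming is costly and users accept zero-effort content. The symmetric equilibrium is positively correlated exactly when no niche audience is cheaper to serve, per user, than the whole audience (Theorem 2). A strict version of this condition covers all Nash equilibria and contains [IJL, Thm. 3]. Without the condition, almost every pair of contents can be ordered oppositely by quality and by gaming (Theorem 3).
- **Content quality.** For identical users, costlier gaming lowers the quality consumed [IJL, Thm. 4]. For heterogeneous users, it can raise that quality from nearly zero to nearly its maximum (Proposition 4).
- **Engagement.** We find the tight lower bound on the distribution of realized engagement (Theorem 5). It gives the exact worst-case ratio against quality-based optimization for every $P$ (Theorem 6).

### 1.1 Related Work

**Creator competition.** The model and the benchmark are those of [IJL]. Lemma 9(a) is their argument, and Section 5 generalizes their equilibrium for well-separated types. Yao et al. [Y+] bound the welfare loss from creator competition in a model without gaming. Golrezaei, Hajiaghayi and Shin [GHS] prove uniqueness and optimize rank-based rewards when quality is the only choice. Qiu, Yu and Xu [QYX] study contests with productive and manipulative effort in which the contestants are heterogeneous.

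**Timing games and equilibrium analysis.** Our extremal instances converge to the timing game of Lotker, Patt-Shamir and Tuttle [LPT], where a player earns the distance from her point to the next larger one. The two-player payoff $1/e$ is that game's value. Our contribution is to show that this game is the worst case for engagement. The uniqueness proof adapts the monotonicity method of Lasry and Lions [LL], and Proposition 7(a) is a standard price-of-anarchy deviation argument.

## 2 Model

### 2.1 Costs, engagement, and users

There are $P\ge2$ creators, and we write $n=P-1$. Content is a pair $w=(q,g)\in\mathbb R_{\ge0}^2$ of quality and gaming. Its cost $c(w)\ge0$ and engagement $M(w)\ge0$ are continuously differentiable and satisfy:

- $c(0,0)=0$, $c_q>0$, and $c(q,0)\to\infty$ as $q\to\infty$;
- either $c_g>0$ everywhere (*costly gaming*) or $c_g\equiv0$;
- $M_q,M_g>0$ and $c_g/c_q<M_g/M_q$.

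There are $N$ equally likely user types $t_1>\dots>t_N$, numbered from most to least tolerant. The utility $u(w,t)$ is continuously differentiable. It increases strictly to $\infty$ in $q$ and decreases strictly to $-\infty$ in $g$. Type $t$ *accepts* $w$ if $u(w,t)\ge0$, and then so does every more tolerant type.

The *reach* $r(w)$ is the fraction of types that accept $w$. Content is *niche* if $0<r(w)<1$, and has *full reach* if $r(w)=1$.

### 2.2 Timing

Creators choose content simultaneously. A random user then consumes the acceptable content of highest engagement, if there is any, with ties broken uniformly. As in the analysis of [IJL], a creator earns the probability that her content is consumed, minus its cost.

### 2.3 Running example

The *linear model* [IJL, Example 1] is
$$M=q+g,\qquad c=q+\gamma g,\qquad u(w,t)=q-g/t+\alpha,$$
where $\gamma\in[0,1)$, $\alpha>-1$, and all types are positive.

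### 2.4 Equilibrium existence and uniqueness

A symmetric mixed equilibrium always exists [IJL, Thm. 1]. Uniqueness was known for one type with costly gaming [IJL, Thm. 15].

**Theorem 1.** *In every instance, any two symmetric equilibria agree on content of positive reach. If gaming is costly, the symmetric equilibrium is unique.*

Thus the consumption measures studied below do not depend on which symmetric equilibrium is chosen. All full proofs are in the appendices.

## 3 Correlation between quality and gaming

Call an equilibrium *positively correlated* if the union of its supports is totally ordered coordinatewise. Let
$$C_j(v)=\inf\{c(w): M(w)\ge v,\ t_j\text{ accepts }w\}.$$
This is the cost of offering engagement $v$ to a fraction $j/N$ of the users. The relevant condition is
$$C_j(v)\ \ge\ \tfrac jN\min\{1,C_N(v)\}\qquad\text{for all }j<N\text{ and all }v.\tag{$*$}$$

**Theorem 2.** *Suppose gaming is costly.*

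*(a) If $(*)$ holds, strictly whenever $C_N(v)>0$, then every Nash equilibrium is positively correlated.*

*(b) If all types accept $(0,0)$, the following are equivalent for the symmetric equilibrium: (i) it is positively correlated; (ii) niche content has probability zero; (iii) creators earn zero; (iv) condition $(*)$ holds.*

For $N=1$ the condition is empty, and (a) is the positive correlation theorem of [IJL].

In the linear model, $C_j\ge\gamma C_N$. So $\gamma>1-1/N$ gives positive correlation for every population of $N$ types. This threshold is sharp. For $\alpha=0$ we have $C_j(v)=v(1+\gamma t_j)/(1+t_j)$, so if $\gamma<1-1/N$, then $(*)$ fails when $t_N$ is small and $t_{N-1}$ is large.

No weaker form of positive rank correlation holds for all populations.

**Theorem 3.** *For every $P$ and $\varepsilon>0$, there is an instance of the linear model with costly gaming such that two independent draws $(q,g),(q',g')$ from its symmetric equilibrium satisfy $(q-q')(g-g')<0$ with probability at least $1-\varepsilon$.*

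## 4 Performance at equilibrium

The benchmark is *investment-based optimization*, which ranks by $q$. We use its equilibrium from [IJL, Thm. 12]. If all types accept $(0,0)$, each creator sets $g=0$ and draws her cost with distribution function $x^{1/n}$ on $[0,1]$. The winner's cost then has distribution function $x^{P/n}$ and mean $P/(2P-1)$.

In the linear model with $\alpha<0$, every type accepts $(q,0)$ exactly when $q\ge-\alpha$. Their one-type equilibrium therefore applies: draws below $-\alpha$ are replaced by $(0,0)$.

### 4.1 Consumption of quality

**Proposition 4.** *In the linear model with $\alpha\ge0$, the expected quality consumed at the symmetric equilibrium is at most the benchmark value $P/(2P-1)$. For every $N\ge2$, there are $\alpha$ and $N$ types for which it is at most $1/N$ when $\gamma=0$, and at least $P/(2P-1)-2/N$ when $\gamma=1-1/N$.*

So the inequality in [IJL, Thm. 5] extends to all populations when $\alpha\geq0$, while the monotonicity in [IJL, Thm. 4] does not.

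### 4.2 Realized engagement

Let $B(v)$ be the equilibrium probability that the user consumes content with engagement above $v$. Realized engagement is $\mathrm{RE}=\int_0^\infty B(v)\,dv$. Write $\mathrm{RE}^I$ for realized engagement under the benchmark.

Our bounds involve a renewal function. On $[0,1]$, let $f(x)=n(1-x)^{n-1}$ and let $m$ solve
$$m=1+f*m,\qquad\text{where }(a*b)(y)=\int_0^y a(y-x)b(x)\,dx.$$
For $P=2$ this gives $m(y)=e^y$, and for $P=3$ it gives $m(y)=e^y(\cos y+\sin y)$. Put $\lambda_*=1/m(1)$ and
$$\Gamma(x)=\begin{cases}P\lambda_*\,m^{-1}\!\big((1-x)/\lambda_*\big),&0\le x\le1-\lambda_*,\\0,&x>1-\lambda_*.\end{cases}$$

**Theorem 5.** *In every instance of the general model, at the symmetric equilibrium, every full-reach content $w$ satisfies*
$$B(M(w))\ \ge\ \Gamma(c(w)).$$
*For each $P$, one sequence of instances of the linear model attains this bound in the limit, simultaneously for all $w=(q,0)$ with $q>0$.*

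*Proof sketch.* Ignoring competition from above would make the bound trivial, so we track the content above a given engagement level. We sort it by reach. Every creator wins with probability at least her payoff, and this forces the sorted reaches to satisfy a renewal inequality. The inequality limits how effectively this content can deter a deviation to $w$ without being consumed itself. Appendix D gives the proof, and Appendix E proves tightness.

Define
$$\rho_P=\frac{2P-1}{m(1)^2}\int_0^1y\,m'(y)\,dy.$$
Then
$$\rho_2=\frac3{e^2}\approx0.406,\qquad\rho_3=\frac{5\cos1}{e(1+\sin2)}\approx0.521,\qquad\rho_P=1-\frac5{2P}+O(P^{-2}).$$

**Theorem 6.** *At the symmetric equilibrium, $\mathrm{RE}\ge\rho_P\,\mathrm{RE}^I$ in each of the following cases:*

*(a) the linear model, with any parameters and any types;*

*(b) the general model, if all types accept $(0,0)$ and the function $\varphi$ defined by $\varphi(c(q,0))=M(q,0)$ is concave.*

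*For every $P$, the constant $\rho_P$ is optimal in both cases. Without concavity, (b) holds with no positive constant.*

The loss found in [IJL, Thm. 7] can therefore approach $1-3/e^2\approx59\%$ with two creators, and cannot exceed it. As the number of creators grows, the loss vanishes uniformly over all populations.

### 4.3 Asymmetric equilibria

**Proposition 7.** *(a) In every Nash equilibrium, every full-reach $w$ satisfies $B(M(w))\ge1-1/P-c(w)$. In the linear model with $\alpha\ge0$, this gives*
$$\mathrm{RE}\ge\Big(1-\frac1P\Big)^2\Big(1-\frac1{2P}\Big)\mathrm{RE}^I=\big(\rho_P-O(P^{-2})\big)\mathrm{RE}^I.$$

*(b) The inequality of Theorem 5 can fail at an asymmetric equilibrium, even for $P=2$.*

## 5 Equilibrium characterization for ladder instances

The extremal examples come from two families in the linear model. Fix $N\ge2$ and set $\theta_0=\theta_N=0$.

- **Family I:** $\alpha=N$, $\gamma=0$, and $\theta_j=0$ for all $j$.
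- **Family II:** $\alpha=0$, $\theta_j=j/\sqrt N$ for $j<N$, and any $\gamma\in(0,b_1)$.

In both families, the numbers $b_j$ and the types are defined by
$$b_N=\frac1{1+N^{-2}},\qquad\frac{b_{j+1}}{b_j}=1+\frac1{\theta_j+N\alpha},\qquad b_j=\frac{1+\gamma t_j}{1+t_j}.$$

Given $U>0$, put $y_0=0$ and define recursively
$$Z_j(y)=\sum_{l=1}^j\big(1-(y-y_{l-1})_+\big)_+^n,\qquad y_j=\min\{y\ge y_{j-1}:Z_j(y)\le U+\theta_j\}.$$
We call $(y_{j-1},y_j]$ *rung $j$*.

**Proposition 8.** *Some $U>0$ gives $y_N=1$. For this $U$, the following strategy is a symmetric equilibrium with payoff $U/N$. Draw a rank $y$ uniformly from $(0,1)$. If $y$ lies in rung $j$, create the content with $u(w,t_j)=0$ and cost $(Z_j(y)-U)/N$.*

*Engagement decreases strictly in $y$. As $N\to\infty$, the payoff tends to $\lambda_*$, and the reach at rank $y$ tends uniformly to $\lambda_*m(y)$.*

## 6 Discussion

The two conclusions of [IJL] respond differently to heterogeneity. Positive correlation is fragile: under the hypotheses of Theorem 2(b), it holds only when creators earn nothing. The engagement loss is bounded, and competition removes it.

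Our exact constant concerns symmetric equilibria. Over all Nash equilibria, we determine the worst-case ratio only up to $O(P^{-2})$. We also leave open the user-welfare comparison that [IJL] raise for heterogeneous users.

## A Auxiliary lemmas

The set of contents with positive reach and cost at most $1$ is compact. A best response of reach zero has cost zero, so it equals $(0,0)$ if gaming is costly.

Let $K_j$ be the set of pairs $(q,g)$ such that $q$ is the least quality at which $t_j$ accepts gaming level $g$. This least quality is nondecreasing in $g$. Hence $K_j$ is totally ordered and $M$ is injective on it.

**Lemma 9.** *(a) A best response of reach $j/N>0$ lies in $K_j$.*

*(b) In a symmetric equilibrium $\mu$, we have $\mu\{r>0,\ M=v\}=0$ for every $v$.*

*Proof.* (a) Otherwise $q>0$ and $u(w,t_j)>0$. Move slightly along the level curve of $M$ toward lower quality. This does not reduce reach, and it lowers cost because $c_g/c_q<M_g/M_q$.

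(b) Otherwise some best response ties for a user with positive probability. An arbitrarily small increase in quality wins those ties. ∎

For a symmetric equilibrium $\mu$ with payoff $\sigma\ge0$, and for $s\in(0,1]$, define
$$F_s(v)=1-\mu\{r\ge s,\ M>v\}.$$
Each $F_s$ is continuous and nondecreasing. Content $w$ is consumed with probability
$$Y(w)=\int_0^{r(w)}F_s(M(w))^n\,ds.$$
We have $Y-c\le\sigma$ everywhere, with equality $\mu$-almost everywhere. Also,
$$B(v)=1-\int_0^1F_s(v)^P\,ds=P\int_{\{M>v\}}Y\,d\mu.\tag1$$

Let $h=m'$, so that $h=f+f*h$. On $[0,1]$, put $H=\max h$ and $\delta=\max_{y\le y'}\big(h(y)-h(y')\big)$.

**Lemma 10.** *We have $h\ge n$ and*
$$H+\delta\,m(1)/n\le m(1).\tag2$$
*Moreover, $\rho_P<n/P$ and $\rho_P=1-\frac5{2P}+O(P^{-2})$. If $n\ge2$, then $\rho_PH<n$.*

*Proof.* Let $S(x)=(1-x)^n$. Integrating $h=f+f*h$ gives $S+S*h=1$. Since $f\ge nS$, it follows that $h\ge n$.

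For $n=1$, we have $H=m(1)=e$ and $\delta=0$, so (2) holds. Also $\rho_2<1/2$.

For $n=2$, the function $h=2e^y\cos y$ is unimodal. We have $H=\sqrt2e^{\pi/4}<3.11$, $h(1)>2.93$ and $m(1)>3.75$. Thus $\delta<0.18$ and (2) holds.

Now let $n\ge3$. Put $\kappa=P-h\le1$ and $G(x)=x(1-x)^n$. Since $G'=PS-f$,
$$\kappa=G'+G'*h=\psi-G'*\kappa,\qquad\text{where }\psi=G'+PG=(1-x)^{n-1}(1-Px^2).$$
The function $\psi$ decreases while it is positive, and is nonpositive afterward. Using $Px^2-1\le P^2x^4/4$ and maximizing at $x=4/(n+3)$, we get
$$-\psi\le\frac{64(n+1)^2}{(n+3)^4}\Big(1+\frac4{n-1}\Big)^{-(n-1)}\le\frac{64}{729}<0.088.$$

The positive and negative parts of $G'$ each have mass $\max G=n^n/P^P\le27/256<0.106$. Extend $\kappa$ by zero to negative arguments, and let $a=\max(0,H-P)$. Then $\kappa\in[-a,1]$, so $|G'*\kappa|\le0.106(1+a)$. This gives $a\le0.088+0.106(1+a)$, and hence $a<0.22$. Therefore $|G'*\kappa|<0.13$, and
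$$H\le n+1.22,\qquad\delta\le0.088+0.26<0.35.$$

Next, $m(y)=1+Py-k(y)$, where $k(y)=\int_0^y\kappa=G(y)+(G*h)(y)$. In particular,
$$k(1)\le\frac H{P(P+1)}\le0.211,$$
so $m(1)\ge n+1.78$. Inequality (2) follows from $(n+1.78)(1-0.35/n)\ge n+1.22$.

The same formula gives $k=O(1/P)$ uniformly. Hence $m(1)=P+1+O(1/P)$ and $\int_0^1 yh=P/2+O(1/P)$, which yields the expansion of $\rho_P$.

Finally, for all $n\ge2$ we have $H\le n+1.22$ and $m(1)\ge n+1.75$. Thus
$$(n+1.22)\rho_P\le\frac{(n+\frac12)(n+1.22)^2}{(n+1.75)^2}<n.$$
This proves both $\rho_PH<n$ and $\rho_P<n/P$. ∎

## B Proof of Theorem 1

Let $\mu$ and $\tilde\mu$ be symmetric equilibria with payoffs $\sigma\ge\tilde\sigma$. Put
$$D_s=F_s-\tilde F_s,\qquad W_s=\sum_{i=0}^{n-1}F_s^i\tilde F_s^{\,n-1-i}.$$
Then $F_s^n-\tilde F_s^n=W_sD_s$, and $W_s$ is nondecreasing.

The difference $Y-\tilde Y$ is at least $\sigma-\tilde\sigma$ almost everywhere under $\mu$, and at most $\sigma-\tilde\sigma$ almost everywhere under $\tilde\mu$. Integrating it against $\mu-\tilde\mu$ over $\{r>0,M>v\}$ gives
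$$-(\sigma-\tilde\sigma)D_{1/N}(v)\le\int_0^1\!\!\int_v^\infty W_sD_s\,dD_s\,ds\le-\frac12\int_0^1W_s(v)D_s(v)^2\,ds.\tag3$$
The last step is integration by parts, using $D_s(\infty)=0$ and $dW_s\ge0$. Note that $W_s(v)=0$ implies $D_s(v)=0$.

Suppose $\sigma>\tilde\sigma$. Then $\sigma>0$, so almost all content under $\mu$ has positive reach, and $F_{1/N}(-1)=0$. Hence $D_{1/N}(-1)\le0$, and (3) forces $D_s(-1)=0$ for all $s$.

Let $v_0$ be the essential infimum of $M$ under $\mu$. Then
$$F_s(v_0)=F_s(-1)=\tilde F_s(-1)\le\tilde F_s(v_0).$$
Along best responses to $\mu$ with engagement tending to $v_0$, we get $\limsup(Y-\tilde Y)\le0$. This contradicts $Y-\tilde Y\ge\sigma-\tilde\sigma$.

So $\sigma=\tilde\sigma$, and (3) gives $D_s\equiv0$. The two equilibria thus have the same law of $(r,M)$ on $\{r>0\}$. By Lemma 9(a), this pair determines the content. If gaming is costly, all remaining mass is at $(0,0)$. ∎

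## C Proof of Theorem 2

An equilibrium without niche content is supported on the closure of $K_N\cup\{(0,0)\}$, which is totally ordered. It is therefore positively correlated.

Now suppose a Nash equilibrium uses niche content. Let $v$ be the largest essential supremum, over creators, of the engagement of niche content. Some creator, with payoff $\sigma$, has best responses of a fixed reach $j/N\in(0,1)$ whose engagements tend to $v$ from below or equal $v$.

Let $p$ be the probability that none of her rivals has full-reach content with engagement above $v$. Passing to a convergent subsequence of these best responses gives
$$\sigma\le\tfrac jNp-C_j(v).$$
Full-reach content with engagement just above $v$ wins with probability at least $p$. Together with $\sigma\ge0$, this gives $\sigma\ge p-\min\{1,C_N(v)\}$. Hence
$$\Big(1-\frac jN\Big)\sigma\le\frac jN\min\{1,C_N(v)\}-C_j(v).\tag4$$

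Moreover, $C_N(v)>0$. Otherwise $(0,0)$ has full reach and $v\le M(0,0)$, so no niche content has engagement at most $v$.

**Part (a).** The right side of (4) would be negative, which is impossible. So there is no niche content.

**Part (b).** Since $(0,0)$ has full reach, almost all content has positive reach. Thus $M$ is atomless, and $F_s(v)\ge\mu\{M\le v\}$. We have already shown that (ii) implies (i).

*(iii) implies (ii).* The content $(0,0)$ earns at least $\mu(\text{niche})^n/N$.

*(iv) implies (ii).* If there is niche content, then (4) gives $\sigma=0$. This contradicts the previous implication.

*(ii) implies (iii) and (iv).* All the $F_s$ equal the distribution function $F$ of $M$. Best responses near the bottom of the support win with probability tending to zero, so $\sigma=0$.

If $F(v)<1$, there are best responses with engagement above $v$ and cost arbitrarily close to $F(v)^n$. Hence $F(v)^n\ge\min\{1,C_N(v)\}$ for all $v$. Since no deviation is profitable, $C_j(v)\ge\frac jNF(v)^n$. This proves $(*)$.

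*(i) implies (iii).* The support is compact and totally ordered. So $M$ is injective on it, with a continuous inverse $w(v)$. Write $Y_j(v)=\int_0^{j/N}F_s(v)^n\,ds$.

We first show that the set of engagements in the support has no gap $(v',v'')$. If it did, best responses just above $v''$ would have a limit $w''\ne(0,0)$, accepted by some $t_j$, with $Y_j(v'')-c(w'')=\sigma$. Slightly reduce the gaming of $w''$, or its quality if its gaming is zero. This keeps it acceptable to $t_j$ and lowers its cost. Since $Y_j$ is constant on $[v',v'']$, the deviation is profitable.

The engagements therefore fill an interval $[v_0,v_1]$. Consider the sets
$$\{v\in(v_0,v_1]:Y_j(v)=\sigma+c(w(v))\},\qquad j=1,\dots,N.$$
They are relatively closed and their union is dense, so they cover $(v_0,v_1]$. They are disjoint because $F_s(v)>0$ for $v>v_0$. By connectedness, only one is nonempty.

So almost all content has the same reach $j/N$. Then $Y_j(v_0)=0$, and hence $\sigma=0$. ∎

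## D Lower bounds on realized engagement

Put $A(v)=1-\int_0^1F_s(v)^n\,ds$. Full-reach content with engagement $v$ wins with probability $1-A(v)$.

**Lemma 11.** *Let $\mu$ be a symmetric equilibrium, and suppose $Y\ge\lambda\ge0$ holds $\mu$-almost everywhere. If $x\ge0$ and $A(v)+\lambda\ge1-x$, then $B(v)\ge\Gamma(x)$.*

*Proof.* **Step 1: sorting by reach.** Let $z=\mu\{M>v\}$. Let $R:(0,z]\to[0,1]$ be the left-continuous, nondecreasing quantile function of reach under the restriction of $\mu$ to $\{M>v\}$.

Put $y_s=\mu\{M>v,\ r<s\}$. Then $F_s(v)=1-z+y_s$, and $R(y)\ge s$ exactly when $y>y_s$. Define
$$Z(y)=\int_0^{R(y)}(1-y+y_s)^n\,ds.$$
Fubini's theorem gives $f*R=R-Z$. It also gives $A(v)=(f*R)(z)$ and $B(v)=P\int_0^zZ$. Solving the renewal equation for $R$, we obtain
$$R=Z+h*Z,\qquad A(v)=(h*Z)(z),\qquad B(v)=P\int_0^zZ.\tag5$$

**Step 2: $Z\ge\lambda$.** Fix $y\in(0,z]$. The set $Q=\{M>v,\ r\le R(y)\}$ has measure at least $y$. Let $v_0$ be the essential infimum of $M$ on $Q$. For $0<s\le R(y)$, Lemma 9(b) gives
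$$1-F_s(v_0)\ge\mu(Q\cap\{r\ge s\})\ge y-y_s.$$
Choose contents in $Q$ with $Y\ge\lambda$ and engagement tending to $v_0$. In the limit,
$$\lambda\le\int_0^{R(y)}F_s(v_0)^n\,ds\le Z(y).$$

**Step 3: bounding the excess.** Let $E(v)=\int_0^z(Z-\lambda)\ge0$. By (1) and (5), $E(v)=\int_{\{M>v\}}(Y-\lambda)\,d\mu$. Hence $E(v)\le E(-1)$.

Apply Steps 1 and 2 at engagement level $-1$, where the mass is $1$. Since $h\ge n$,
$$1\ge R(1)\ge\lambda m(1)+nE(-1).$$
Writing $d=\lambda_*-\lambda$ and $E=E(v)$, we conclude that
$$d\ge0,\qquad E\le d\,m(1)/n.\tag6$$
At the original level $v$, put $H_z=\max_{[0,z]}h$. Then (5) gives
$$A(v)+\lambda\le\lambda m(z)+H_zE.\tag7$$

**Step 4: comparison.** Put $\zeta=B(v)/(P\lambda_*)=(\lambda z+E)/\lambda_*$. If $\zeta>1$, then $B(v)>\Gamma(0)$ and we are done.

Otherwise, note that $\lambda_*(\zeta-z)=E-dz$. The mean value theorem gives a point $\xi$ between $z$ and $\zeta$ such that
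$$\lambda_*m(\zeta)-\lambda m(z)-H_zE=d\big(m(z)-zh(\xi)\big)-\big(H_z-h(\xi)\big)E.\tag8$$
We claim that this is nonnegative. Since $m'\le H$, we have $m(z)-zH\ge m(1)-H$.

- If $\zeta\ge z$, then $H_z-h(\xi)\le\delta$. By (6) and (2), expression (8) is at least $d\big(m(1)-H-\delta m(1)/n\big)\ge0$.
- If $\zeta<z$, then $E<dz$ and $h(\xi)\le H_z$. Expression (8) is at least $d\big(m(z)-zH_z\big)\ge d\big(m(1)-H\big)\ge0$.

By (7), it follows that $1-x\le\lambda_*m(\zeta)$. Therefore $B(v)=P\lambda_*\zeta\ge\Gamma(x)$. ∎

**Proof of the inequality in Theorem 5.** Take $\lambda=\sigma$, which is allowed because costs are nonnegative. A deviation to $w$ earns $1-A(M(w))-c(w)\le\sigma$. Now apply Lemma 11 with $x=c(w)$. ∎

**Proof of the inequality in Theorem 6(b).** Let $\Delta(x)=\Gamma(x)-\rho_P(1-x^{P/n})$ on $[0,1]$. The substitution $x=1-\lambda_*m(y)$ gives
$$\int_0^1\Gamma=P\lambda_*^2\int_0^1yh(y)\,dy=\rho_P\frac P{2P-1}.\tag9$$
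Hence $\int_0^1\Delta=0$. On $(0,1-\lambda_*)$, with the same substitution,
$$\Delta'(x)=-\frac P{h(y)}+\rho_P\frac Pnx^{1/n}.$$
For $n\ge2$, this is negative because $\rho_PH<n$. For $n=1$, it is negative because $xh(y)=ex(1-x)<1$.

Also, $\Delta<0$ on $[1-\lambda_*,1)$. So $\Delta(0)>0$, and $\Delta$ changes sign exactly once.

Every content $(q,0)$ has full reach, so Theorem 5 gives $B(\varphi(x))\ge\Gamma(x)$. Meanwhile,
$$\mathrm{RE}^I=\varphi(0)+\int_0^1(1-x^{P/n})\varphi'(x)\,dx.$$
Since $\varphi(0)\ge0$ and $\varphi'$ is nonincreasing,
$$\mathrm{RE}-\rho_P\mathrm{RE}^I\ge\varphi(0)\Delta(0)+\int_0^1\Delta\varphi'\ge0.\qquad∎$$

**Proof of the inequality in Theorem 6(a).** For $\alpha\ge0$, this is case (b) with $\varphi(x)=x$. So let $\beta=-\alpha\in(0,1)$. Then
$$\mathrm{RE}^I=\frac Pn\int_\beta^1x^{1+1/n}\,dx\le\min\Big\{\frac P{2P-1},\ \frac Pn\cdot\frac{1-\beta^2}2\Big\}.$$

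Suppose $\sigma>0$. Almost all content then has positive reach, so it costs at least $\beta$. We may therefore take $\lambda=\sigma+\beta$. Deviating to $(\beta+x,0)$ shows that $A(\beta+x)+\lambda\ge1-x$. Lemma 11 gives $B(x)\ge B(\beta+x)\ge\Gamma(x)$, and (9) finishes this case.

Suppose $\sigma=0$. The same deviations give $B(v)\ge A(v)\ge1-\max\{v,\beta\}$. Hence
$$\mathrm{RE}\ge\frac{1-\beta^2}2\ge\frac nP\,\mathrm{RE}^I\ge\rho_P\mathrm{RE}^I.\qquad∎$$

## E Ladder instances and their consequences

**Proof of Proposition 8.** Each $Z_j$ decreases strictly to zero on $[y_{j-1},y_{j-1}+1]$. By induction, $y_j$ is continuous in $U$.

At $U=N$, we have $y_N=0$. As $U\to0$, we have $y_1\to1-\theta_1^{1/n}>0$, while $y_N-y_{N-1}\ge1-U^{1/n}$. So $y_N>1$ for small $U$, and some $U$ gives $y_N=1$.

If rung $j<N$ is nonempty, then $Z_j(y_j)=U+\theta_j$. Hence $Z_{j+1}(y_j)=U+\theta_j+1>U+\theta_{j+1}$, and rung $j+1$ is nonempty too.

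Put $x_j(v)=N\big(b_j(v+\alpha)-\alpha\big)$. In both families, $NC_j(v)=\max\{0,x_j(v)\}$ for $v\geq 0$. When $x_j(v)\ge0$, the minimum is attained at the content with engagement $v$ and $u(w,t_j)=0$. By the choice of the $b_j$,
$$x_{j+1}=\Phi_j(x_j),\qquad\text{where }\Phi_j(x)=x+\frac{x+N\alpha}{\theta_j+N\alpha}.$$

On rung $j$, the engagement $v(y)$ solves $x_j(v(y))=Z_j(y)-U$. Since $\Phi_j(\theta_j)=\theta_j+1$, the function $v(y)$ is continuous across rungs. It is also strictly decreasing. The content on rung $j$ has $g>0$, so its reach is exactly $j/N$.

Consequently, any content with reach $j/N$ and engagement $v(y)$ wins with probability $Z_j(y)/N$. The prescribed content earns $U/N$.

Fix $y$ in rung $k$, and write $x_j=x_j(v(y))$. To exclude deviations at this engagement, we show that $Z_j(y)-U\le\max\{0,x_j\}$ for all $j$. For $j=k$ this is an equality.

- *Upward induction.* Suppose $k\le j<N$ and $x_j\ge Z_j(y)-U$. Since $y\le y_j$, we have $x_j\ge\theta_j$. Hence $x_{j+1}\ge x_j+1\ge Z_{j+1}(y)-U$.
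- *Downward induction.* For $j<k$, put $\omega=(1-y+y_j)^n$. Applying $1-a-b\le(1-a)(1-b)$ to each term gives $Z_j(y)\le\omega Z_j(y_j)\le U+\theta_j\omega$. This settles Family I. In Family II, it gives
$$\Phi_j(Z_j(y)-U)\le Z_j(y)-U+\omega=Z_{j+1}(y)-U\le x_{j+1}=\Phi_j(x_j),$$
and so $Z_j(y)-U\le x_j$.

Engagement above $v(0)$ wins no more than engagement $v(0)$ and costs no less. Engagement below $v(1)$ wins with probability at most $Z_N(1)/N=U/N$. So the strategy is an equilibrium.

On rung $j$, the cost satisfies
$$\theta_j/N\le c\le(\theta_{j-1}+1)/N.\tag{10}$$
The functions in (5), taken at level $-1$, are $R=j/N$ and $Z=Z_j/N$ on rung $j$. By (10), $Z=\sigma+O(N^{-1/2})$ uniformly, and so $R=\sigma m+O(N^{-1/2})$. Since $R(1)=1$, both limits follow. ∎

**Tightness in Theorems 5 and 6.** In Family I, we have $q\le1/N$ and $1+t_j=(1+N^{-2})^{N+1-j}$. On rung $j$,
$$v(y)=(1+t_j)q+Nt_j=1-j/N+O(1/N).$$
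Hence $v(y)\to1-\lambda_*m(y)$ uniformly.

The consumed content has rank below $z$ with probability $P\int_0^zZ$, which tends to $P\lambda_*z$. Thus $B(v)\to\Gamma(v)$ for every $v>0$. Engagement is uniformly bounded, so (9) gives $\mathrm{RE}/\mathrm{RE}^I\to\rho_P$.

To show that concavity is needed, keep these instances but replace $M$ by $e^{K(q+g)}$. The game is unchanged. For large $N$, we have $\mathrm{RE}\le e^{K(1-3\lambda_*/4)}$. Meanwhile, $\mathrm{RE}^I$ is at least $e^{K(1-\lambda_*/2)}$ times a positive constant depending only on $P$. Let $K\to\infty$. ∎

**Proof of Theorem 3.** Use Family II, whose symmetric equilibrium is unique by Theorem 1. Suppose $j+\sqrt N\le k<N$. By (10), content on rung $k$ costs more than content on rung $j$. It also has lower engagement. Since $c=\gamma M+(1-\gamma)q$, it has higher quality, and therefore lower gaming $g=M-q$.

The limiting reach $\lambda_*m(y)$ is strictly increasing in $y$. So with probability tending to one, two independent draws avoid rung $N$ and lie at least $\sqrt N$ rungs apart. ∎

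**Proof of Proposition 4.** We have $q\le c\le Y$ almost everywhere. By the Cauchy–Schwarz inequality, the expected quality consumed satisfies
$$P\int qY\,d\mu\le P\int Y^2\,d\mu\le P\int_0^1\!\!\int F_s^{2n}\,dF_s\,ds\le\frac P{2P-1}.$$

In Family I, quality is at most $1/N$. Keep the same users and raise $\gamma$ to $1-1/N$. Then $(*)$ holds. By Theorem 2(b), almost all content has full reach and costs $F(M)^n$. The winner's expected cost is therefore $P/(2P-1)$. Finally, full reach implies $g\le t_N(q+\alpha)\le N^{-2}(1+N)\le2/N$, so $q\ge c-2/N$. ∎

## F Proof of Proposition 7

**(a)** Some creator earns at most $1/P$. Suppose she deviates to $w$ with slightly higher quality. She then wins whenever the user would not have consumed content with engagement above $M(w)$. Hence $1/P\ge1-B(M(w))-c(w)$. In the linear model with $\alpha\ge0$, integrating over $w=(v,0)$ gives $\mathrm{RE}\ge\frac12(1-1/P)^2$.

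**(b)** Take the linear model with $P=2$, $\gamma=0$, $\alpha=2/5$, and $1+t_j=1.01N/j$. Measure engagement $v$ by $x=(v+\alpha)/1.01$. Offering $x$ to a fraction $r$ of the users costs $(rx-\alpha)_+$. Both creators use cheapest content as follows.

- Creator 1 uses full reach. Her $x$ has distribution function $x$ on $[\alpha,1]$, with an atom at $\alpha$.
- Creator 2 draws $x\in(\alpha,1]$ with density $1/r(x)$, and uses reach $r(x)\in\{1/N,\dots,1\}$. Here $r(x)\ge\alpha/x$ is chosen so that the density integrates to one.

Such a choice of $r(x)$ exists for large $N$, because $1-\alpha<1<\int_\alpha^1(x/\alpha)\,dx=1.05$.

Against creator 1, content with reach $r$ and $x\in(\alpha,1]$ wins with probability $rx$. Against creator 2, it wins with probability
$$r-\int_x^1\frac{\min\{r,r(x')\}}{r(x')}\,dx'\le rx,$$
with equality when $r=1$. This formula also holds at $x=\alpha$. Content with $x\le\alpha$ wins with probability at most $\alpha$, and $x>1$ is no better than $x=1$.

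So no deviation earns more than $\alpha$, and both strategies earn exactly $\alpha$. This is a Nash equilibrium in which engagement never exceeds $0.61$. Since $0.62<1-1/e$, we have $B(0.62)=0<\Gamma(0.62)$. ∎
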